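\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large {\bf Taub-NUT-AdS Black Holes and Their Thermodynamics\\ to All Orders in Higher-Derivative Corrections}}

\vspace{30pt}

\underline{ABSTRACT}
\end{center}

We study four-dimensional Taub-NUT-AdS black holes in the general higher-derivative extension of Einstein gravity, to all orders in the couplings. In a suitable conformal frame, the perturbation theory reduces to two linear equations with constant coefficients. We show that the corrected solution exists at every order and is elementary: at order $k$, the metric functions are polynomials of degree at most $k$ in $\arctan(n/r)$ with rational coefficients, where $n$ is the NUT parameter. The Gibbs free energy, entropy, mass and NUT charge have the same form. We then extend the Reall-Santos formula for these black holes to second order, for any Lagrangian polynomial in the Riemann tensor. We evaluate it in closed form for general cubic gravity, including the parity-odd terms, and obtain the complete free energy through ten derivatives. For parity-even cubic gravity, the second-order correction is rational if and only if the couplings obey one linear relation, which Einsteinian cubic gravity satisfies.

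\thispagestyle{empty}
\pagebreak

\section{Introduction}

Asymptotically anti-de Sitter (AdS) black holes describe thermal states of conformal field theories, and higher-derivative terms in the gravitational action encode corrections to those states away from infinite coupling. The Taub-NUT metric \cite{Taub,NUT} and its AdS version \cite{HHP} are a natural setting for such corrections. They remain of cohomogeneity one, while the NUT parameter $n$ twists the time direction over the two-sphere and produces a Misner string \cite{Misner}.

Several thermodynamic descriptions that keep the Misner string have been proposed, starting with \cite{HKM}. We work in the scheme of \cite{LLM,LiuLiu}, where the NUT potential is $\Phi_n=n/2$ and the Euclidean action gives the Gibbs free energy $G(T,\Phi_n)$. Chen, Liu and L\"u computed the cubic curvature corrections in this scheme, first without a cosmological constant \cite{CLL1} and recently with one \cite{CLL2}. They constructed the solution to first order in the couplings and obtained $G$ from the Reall-Santos (RS) method \cite{RS}, in the improved forms of \cite{Xiao,Hu}. Higher perturbative orders were left as an open problem in \cite{CLL2}.

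Results beyond first order are available in special theories. Einsteinian cubic gravity (ECG) \cite{ECG} and a quartic extension admit Taub-NUT solutions with a single metric function, whose thermodynamics is exactly computable \cite{BCHM}. Theories with this single-function property were classified in \cite{CKM}, and Einstein-Gauss-Bonnet gravity was treated in the Lorentzian setting in \cite{Diez}. Without NUT charge, second-order thermodynamics was studied in \cite{MPL,Laporte}, and analytic first-order corrections to the Kerr metric were found in \cite{HLY,LHY}. To our knowledge, the Taub-NUT-AdS black hole of a generic theory is known only to first order.

In this paper, we allow arbitrary polynomials in the Riemann tensor and its covariant derivatives, of either parity, and we work to all orders in a counting parameter $\epsilon$. One expects the solution to become more transcendental at each order, since repeated integration of functions with poles at $r=\pm in$ normally produces logarithms and polylogarithms. We prove that this does not happen. For every such theory,
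\be
G=G_0+\sum_{k\ge1}\epsilon^k\sum_{j=0}^{k}G_{kj}(r_0,n,l)\Big(\arctan\frac{n}{r_0}\Big)^j ,\label{main}
\ee
where the $G_{kj}$ are rational functions, $l$ is the AdS radius and $r_0$ is the horizon radius of the Einstein solution with the same $T$ and $n$. The metric has the same structure, and the proof gives a recursion for all the coefficients. We also derive a second-order formula, (\ref{G2}), for any Lagrangian without derivatives of the curvature. Its value for general cubic gravity is (\ref{G2cubic}). All series are formal, as is appropriate in effective field theory, and we make no claim about their convergence.

Our method uses two known ideas. The first is to keep a conformal factor as one of the two metric functions. This makes the equations of quadratic gravity autonomous \cite{PPPS}, and for metrics with $U(2)$ symmetry it makes one component of the Bach tensor linear \cite{NW}. The second is that the first-order solution determines the second-order action \cite{MPL}. The new step is to show that, in any theory, the field equations turn the linear Bach equation and one Ricci equation into a closed system with polynomial sources.

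The rest of the paper proceeds as follows. Section 2 recalls the Einstein solution in the conformal frame. In Section 3, we construct the corrected solution to all orders. In Section 4, we derive its thermodynamics and prove (\ref{main}). Section 5 contains the second-order RS formula and its applications, and we conclude in Section 6. The appendices give the radial integrals and two independent checks.

\section{Taub-NUT-AdS black hole in Einstein gravity}

We write the metric as
\be
ds^2=\Omega(r)^2\Big[-\frac{\Delta(r)}{\rho}(dt+2n\cos\theta\, d\varphi)^2+\frac{\rho\,dr^2}{\Delta(r)}+\rho\,(d\theta^2+\sin^2\theta\, d\varphi^2)\Big],\label{ansatz}
\ee
where
\be
\zeta=r+in\,,\qquad \rho=\zeta\bar\zeta=r^2+n^2 .
\ee
This is as general as the ansatz of \cite{CLL2}, which has functions $h=-g_{tt}$ and $f=g^{\bar r\bar r}$ and a sphere of squared radius $\bar r^2+n^2$. The two are related by
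\be
\int_r^\infty\frac{dr}{\rho}=\int_{\bar r}^\infty\sqrt{\frac hf}\,\frac{d\bar r}{\bar r^2+n^2}\,,\qquad \Omega^2\rho=\bar r^2+n^2\,,\qquad h=\frac{\Omega^2\Delta}{\rho}\,.
\ee

The metric in the square brackets belongs to the Carter-Plebanski class \cite{Plebanski}, so its Weyl tensor is of type D for any $\Delta$. We write $C^2=C_{abcd}C^{abcd}$ and $C^3=C^{ab}{}_{cd}C^{cd}{}_{ef}C^{ef}{}_{ab}$. The self-dual part of the Weyl tensor is described by one complex scalar $\Psi$, normalized so that $C_+^2=24\Psi^2$ and $C_+^3=48\Psi^3$. The anti-self-dual part is described by $\bar\Psi$. With a prime denoting $d/dr$, we have
\be
\Psi=\frac{2-D\Delta}{12\rho\,\Omega^2}\,,\qquad D\Delta\equiv\zeta^3(\zeta^{-3}\Delta)''\,,\qquad
R=\frac{2-\Delta''}{\rho\,\Omega^2}-\frac{6(\Delta\Omega')'}{\rho\,\Omega^3}\,.\label{curv}
\ee

The solution of Einstein gravity with $\Lambda=-3/l^2$ has $\Omega=1$ and
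\be
\begin{split}
\Delta_0&=r^2-2mr-n^2+\frac{r^4+6n^2r^2-3n^4}{l^2}=\frac{\zeta^3(\zeta-4in)}{l^2}+\zeta^2-2\mu(\zeta-in)\,,\\
\Psi&=\frac{\mu}{\zeta^3}\,,\qquad \mu=m+in\Big(1+\frac{4n^2}{l^2}\Big).
\end{split}\label{ein}
\ee
We denote the horizon by $r_0>0$, and the values of $\zeta,\rho,\Psi$ there by $\zeta_0,\rho_0,\Psi_0$. Then
\be
T=\frac{1}{4\pi r_0}\Big(1+\frac{3\rho_0}{l^2}\Big),\qquad \Psi_0=\frac{2\pi T}{\zeta_0}-\frac1{l^2}\,.\label{T}
\ee
Throughout the paper, the first equation defines $r_0$ in terms of $T$ and $n$, even when corrections are present. We assume that
\be
\Xi\equiv1+\frac{3(n^2-r_0^2)}{l^2}=-4\pi r_0^2\,\frac{\partial T}{\partial r_0}\neq0\,,
\ee
which excludes only the point where the Einstein heat capacity at fixed $n$ diverges.

In the scheme of \cite{LLM,LiuLiu}, we have $\Phi_n=n/2$ and $dG=-S\,dT-Q_n\,d\Phi_n$. For $G$ given as a function of $(r_0,n)$, this means
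\be
S=\frac{4\pi r_0^2}{\Xi}\frac{\partial G}{\partial r_0}\,,\qquad Q_n=-2\frac{\partial G}{\partial n}-\frac{12nr_0}{l^2\,\Xi}\frac{\partial G}{\partial r_0}\,,\qquad M=G+TS+\Phi_nQ_n\,.\label{SQM}
\ee
The Einstein free energy is
\be
G_0=\frac{r_0^2-n^2}{4r_0}-\frac{r_0^4+3n^4}{4l^2r_0}\,,
\ee
which gives $S=\pi\rho_0$, $Q_n=n\Xi/r_0$ and $M=m+nQ_n$.

\section{Taub-NUT-AdS black hole with higher-derivative corrections}

\subsection{The theory}

We consider the action $\frac1{16\pi}\int d^4x\sqrt{-g}\,\cL$, where $\cL=R+6/l_0^2+\mathcal O(\epsilon)$ is a formal power series in $\epsilon$. Each coefficient is a polynomial in the Riemann tensor and its covariant derivatives, contracted with the metric and the Levi-Civita tensor. Let $l$ be the radius of the corrected AdS vacuum, and define
\be
\cR_{abcd}=R_{abcd}+\frac{g_{ac}g_{bd}-g_{ad}g_{bc}}{l^2}\,,\qquad \cR_{ab}=R_{ab}+\frac{3g_{ab}}{l^2}\,,\qquad \cR=R+\frac{12}{l^2}\,.
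\ee
Up to total derivatives, the only scalar linear in $\cR_{abcd}$ is $\cR$. Since AdS of radius $l$ is a solution, the Lagrangian takes the form
\be
\cL=\sigma\Big(R+\frac6{l^2}+\epsilon\,\cL_{\rm HD}\Big),\label{theory}
\ee
where $\cL_{\rm HD}$ is a series in $\epsilon$ whose terms are at least quadratic in $\nabla^j\cR_{abcd}$. The constant $\sigma$ only rescales $G$, and we set it to one unless stated otherwise. We hold $l$ fixed when expanding in $\epsilon$. The equations of motion are
\be
E_{ab}\equiv\cR_{ab}-\tfrac12g_{ab}\cR+\epsilon\,\mathcal H_{ab}=0\,.\label{eom}
\ee

We need one general property of these equations:
\begin{quote}
(I) $\mathcal H_{ab}$ can be written so that each term contains either a factor $\nabla^j\cR_{cd}$ or at least two factors $\nabla^jC_{cdef}$.
\end{quote}
Indeed, $\mathcal H_{ab}$ vanishes on AdS, so the only terms that could violate (I) are linear in $\nabla^jC_\pm$. Commuting two derivatives produces quadratic terms, or linear terms with fewer derivatives. The Bianchi identity replaces the divergence of $C_\pm$ by derivatives of $\cR_{cd}$. These operations reduce $\nabla^jC_\pm$ to its totally symmetric spinor part \cite{PR}, which lies in the irreducible Lorentz representation $(2+\frac j2,\frac j2)$ or its conjugate. No symmetric two-index tensor can be formed linearly from such an object, and (I) follows.

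It is useful to introduce the variables
\be
\chi=\int_r^\infty\frac{dr}{\rho}=\frac1n\arctan\frac nr\,,\qquad V=\frac1{\Omega\sqrt\rho}\,,\qquad H=\frac{\Delta}{\rho^2}\,,
\ee
where the arctangent is continued smoothly through $r=0$. The AdS boundary is at $\chi=0$. With $d\tau=dt+d\chi/H$ and $\omega=d\tau+2n\cos\theta\,d\varphi$, the metric becomes
\be
ds^2=V^{-2}\big(-H\omega^2+2\,\omega\,d\chi+d\theta^2+\sin^2\theta\,d\varphi^2\big).\label{chimetric}
\ee
For the Einstein solution, $V_0=\sin(n\chi)/n$ and $H_0=V_0^4\,\Delta_0(n\cot n\chi)$. The latter is a trigonometric polynomial in $2n\chi$, because $\Delta_0$ is quartic.

We use the frame
\be
e_+=V\partial_\chi\,,\quad e_-=V\big(\partial_\tau+\tfrac12H\partial_\chi\big),\quad e_1=V\partial_\theta\,,\quad e_2=\frac{V(\partial_\varphi-2n\cos\theta\,\partial_\tau)}{\sin\theta}\,,
\ee
in which $g_{+-}=g_{11}=g_{22}=1$. With a dot denoting $d/d\chi$, the commutators are
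\be
\begin{split}
&[e_+,e_-]=\dot Ve_-+\tfrac12(V\dot H-H\dot V)e_+\,,\qquad [e_+,e_i]=\dot Ve_i\,,\\
&[e_-,e_i]=\tfrac12H\dot Ve_i\,,\qquad [e_1,e_2]=nV(2e_--He_+)-V\cot\theta\,e_2\,.
\end{split}\label{comm}
\ee
The $\cot\theta$ term is the spin connection of the sphere. It contributes $V^2$ to the curvature, and it drops out of the derivative of any tensor invariant under the isometries.

Let $\cP$ be the ring of polynomials in $V$, $H$ and their $\chi$-derivatives. By (\ref{comm}), a covariant derivative acts on the frame components of an invariant tensor through $V\partial_\chi$ and multiplication by elements of $\cP$. This gives a second property:
\begin{quote}
(II) The frame components of the curvature lie in $\cP$, and those of the Weyl tensor lie in $V^2\cP$. Covariant differentiation preserves membership of $V^j\cP$, and it preserves the falloff $\mathcal O(\chi^j)$.
\end{quote}
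The statement about the Weyl tensor follows from conformal invariance.

Finally, the null congruence $\partial_\chi$ of the bracketed metric in (\ref{chimetric}) has twist $n$ and no expansion or shear. The Raychaudhuri equation and the conformal transformation of the Ricci tensor give
\be
\cR_{++}=2V(\ddot V+n^2V)=2\rho\,\Omega^{-1}(\Omega^{-1})''\,.\label{Rpp}
\ee

\subsection{The solution to all orders}

We first show that, for each $m$ and $n$, there is a unique formal solution
\be
\Omega=1+\sum_{k\ge1}\epsilon^k\Omega_k\,,\qquad \Delta=\Delta_0+\sum_{k\ge1}\epsilon^k\Delta_k\,,\label{series}
\ee
whose coefficients are analytic at infinity and satisfy $\Omega_k=\mathcal O(r^{-6})$ and $\Delta_k=\mathcal O(r^{-2})$. Equivalently, the corrections to $V$ and $H$ satisfy $V_k=\mathcal O(\chi^7)$ and $H_k=\mathcal O(\chi^6)$.

Suppose that the terms of order less than $k$ have been found, so that the truncated metric has $E_{ab}=\epsilon^k\mathcal E_{ab}+\mathcal O(\epsilon^{k+1})$. By (\ref{comm}), its curvature differs from that of the Einstein solution by $\mathcal O(r^{-6})$. Thus $\cR_{ab}=\mathcal O(r^{-6})$ and $C_{abcd}=\mathcal O(r^{-3})$, and properties (I) and (II) give $\mathcal E_{ab}=\mathcal O(r^{-6})$. Using (\ref{curv}) and (\ref{Rpp}), the $++$ component and the trace of (\ref{eom}) at order $\epsilon^k$ are
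\be
\Omega_k''=\frac{\mathcal E_{++}}{2\rho}\,,\qquad \Delta_k''=-6(\Delta_0\Omega_k')'+\frac{24\rho}{l^2}\,\Omega_k-\rho\,\mathcal E^a{}_a\,.\label{rec}
\ee
The right-hand sides are $\mathcal O(r^{-8})$ and $\mathcal O(r^{-4})$ respectively. Integrating each equation twice from infinity gives unique $\Omega_k$ and $\Delta_k$ with the required falloff.

It remains to check the other components. The isometry $(t,\varphi)\to(-t,-\varphi)$ preserves the orientation and implies $E_{--}=\frac14H^2E_{++}$. Together with the rotational symmetry, this shows that what is left of $E^a{}_b$ at order $\epsilon^k$ is $e(r)\,{\rm diag}(1,1,-1,-1)$ in the static orthonormal frame. The identity $\nabla^aE_{ab}=0$ gives $(\rho^2e)'=0$. Since $e=\mathcal O(r^{-6})$, we have $e=0$, which completes the induction.

We now determine the functional form of the solution. By (I), the equations of motion express $\cR_{ab}$ as $\epsilon$ times terms that either contain $\cR_{cd}$ again or are at least quadratic in the Weyl tensor. We substitute the equation into itself repeatedly. Each substitution costs a power of $\epsilon$, so on the solution
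\be
\cR_{ab}=\epsilon\,\mathcal T_{ab}\,,\label{reduced}
\ee
where each order of $\mathcal T_{ab}$ is a polynomial in $\nabla^jC_{cdef}$ of degree at least two. By (II), the components of $\mathcal T_{ab}$ and of all its covariant derivatives lie in $V^4\cP$.

Next we use the Bach tensor, normalized by $\delta\int\sqrt{-g}\,C^2=\int\sqrt{-g}\,B_{ab}\,\delta g^{ab}$. In the new variables, (\ref{curv}) reads
\be
\Psi=\frac{V^2}{12}\Big[2-(\partial_\chi-2in)(\partial_\chi-4in)H\Big].
\ee
We also have $\sqrt{-g}=V^{-4}\sin\theta$, and a variation of $H$ gives $\delta g^{ab}=\delta H\,e_+^ae_+^b$. Varying $C^2=24(\Psi^2+\bar\Psi^2)$ therefore yields the identity
\be
(\partial_\chi^2+4n^2)(\partial_\chi^2+16n^2)H+16n^2=\tfrac32V^{-4}B_{++}\,,\label{bach}
\ee
whose Riemannian version appears in \cite{NW}. On the other hand, $C^2$ differs from the Gauss-Bonnet density by $2\cR_{ab}\cR^{ab}-\frac23\cR^2+\frac4{l^2}(R+6/l^2)$. Hence every term of $B_{ab}$ contains a factor $\nabla^j\cR_{cd}$. After we substitute (\ref{reduced}), the factor $V^{-4}$ in (\ref{bach}) is cancelled.

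The identities (\ref{Rpp}) and (\ref{bach}) thus become
\be
\ddot V+n^2V=\epsilon P\,,\qquad (\partial_\chi^2+4n^2)(\partial_\chi^2+16n^2)H+16n^2=\epsilon\widetilde P\,,\label{osc}
\ee
where each order of $P$ and $\widetilde P$ lies in $\cP$. The map $V\to-V$ leaves the metric and orientation unchanged and reverses all four frame vectors. Consequently $P$ is odd in $V$ and $\widetilde P$ is even.

Let $P_{k-1}$ and $\widetilde P_{k-1}$ be the coefficients of $\epsilon^{k-1}$ after the series for $V$ and $H$ are inserted. They depend only on orders below $k$. The falloff conditions set all the initial data of $V_k$ and $H_k$ to zero, so
\be
\begin{split}
V_k(\chi)&=\int_0^\chi\frac{\sin n(\chi-s)}{n}\,P_{k-1}(s)\,ds\,,\\
H_k(\chi)&=\int_0^\chi\frac{2\sin2n(\chi-s)-\sin4n(\chi-s)}{48n^3}\,\widetilde P_{k-1}(s)\,ds\,.
\end{split}\label{duhamel}
\ee
The characteristic roots $\pm in$, $\pm2in$ and $\pm4in$ are simple, so each integration raises the power of $\chi$ by at most one. By induction, $V_k$ and $H_k$ are finite sums of terms $\chi^je^{ipn\chi}$ with $j\le k$, where the integer $p$ is odd for $V_k$ and even for $H_k$. Their coefficients are polynomials in $m$, $l^{-2}$, $n^{\pm1}$ and the couplings.

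Finally, we use $e^{2in\chi}=\zeta/\bar\zeta$, $e^{in\chi}/V_0=\zeta$, $\Omega=V_0/V$ and $\Delta=\rho^2H$. We conclude that {\it in any theory of the form (\ref{theory}), $\Omega_k$ and $\Delta_k$ are polynomials of degree at most $k$ in $\arctan(n/r)$, with coefficients that are polynomial in $r$, $1/\rho$ and $m$.} For $n\ne0$ they are regular for all real $r$. The limit $n\to0$ of (\ref{duhamel}) is smooth and gives polynomials in $1/r$.

\subsection{Riemann polynomials and cubic gravity}

The first-order solution can be written explicitly when $\cL$ contains no derivatives of the curvature. Such a Lagrangian has no term linear in the traceless Ricci tensor. To see this, diagonalize $C_+$ as a $3\times3$ matrix, which is possible on a dense set. The $\mathbb Z_2\times\mathbb Z_2$ group of rotations by $\pi$ about its eigenvectors fixes both $C_+$ and $C_-$, but it fixes no nonzero tensor in the $(1,1)$ representation. Hence no traceless symmetric tensor can be built algebraically from the Weyl tensor. On our ansatz we can therefore write
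\be
\epsilon\,\cL_{\rm HD}=F(\Psi,\bar\Psi)+\cR\,K(\Psi,\bar\Psi)+\mathcal O(\cR_{ab}^2)\,,\label{FK}
\ee
where $F$ and $K$ are real polynomials of degree at least two. We define
\be
U=\Psi F_\Psi+\bar\Psi F_{\bar\Psi}-2F\,,
\ee
with subscripts denoting partial derivatives.

Up to a total derivative, the reduced Lagrangian is
\be
\rho\,\Omega^4\cL=\Omega^2(2-\Delta'')+6\Delta\Omega'^2+\frac{6\rho}{l^2}\Omega^4+\epsilon\rho\,\Omega^4\cL_{\rm HD}\,.\label{redL}
\ee
Its variations with respect to $\Delta$ and $\Omega$ are the $++$ and trace equations. At first order, $\Omega=1+u$ and $\Delta=\Delta_0+\delta\Delta$, where
\be
\begin{split}
&u=w-\tfrac12K\,,\qquad w''=-\tfrac1{12}\re\big[\zeta^{-3}(\zeta^3F_\Psi)''\big],\\
&\delta\Delta''=-6(\Delta_0w')'+\frac{24\rho}{l^2}\,w-\rho\,U\,.
\end{split}\label{first}
\ee
Here $\Psi=\mu/\zeta^3$, and $w$ and $\delta\Delta$ vanish at infinity.

We now specialize to the cubic theory of \cite{CLL2}, $\cL=R+6/l_0^2+\cL_{\rm cubic}$, with
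\be
\begin{split}
\cL_{\rm cubic}={}&\alpha_1R^3+\alpha_2RR_{ab}R^{ab}+\alpha_3R_a{}^bR_b{}^cR_c{}^a+\alpha_4R^{ab}R^{cd}R_{acbd}\\
&+\alpha_5RR_{abcd}R^{abcd}+\alpha_6R^{ab}R_{acde}R_b{}^{cde}\\
&+\alpha_7R^{ab}{}_{cd}R^{cd}{}_{ef}R^{ef}{}_{ab}+\alpha_8R_a{}^c{}_b{}^dR_c{}^e{}_d{}^fR_e{}^a{}_f{}^b\,.
\end{split}
\ee
Up to terms at least quadratic in the traceless Ricci tensor, this equals $\beta_1R^3+\beta_2RC^2+\beta_3C^3$, where
\be
\begin{split}
\beta_1&=\tfrac1{16}(16\alpha_1+4\alpha_2+\alpha_3+\alpha_4)+\tfrac1{24}(4\alpha_5+\alpha_6)+\tfrac1{72}(2\alpha_7+\alpha_8)\,,\\
\beta_2&=\alpha_5+\tfrac14\alpha_6+\tfrac12\alpha_7-\tfrac18\alpha_8\,,\qquad \beta_3=\alpha_7+\tfrac12\alpha_8\,.
\end{split}
\ee
The quantities in (\ref{theory}) and (\ref{FK}) are then given exactly by
\be
\begin{split}
&\frac1{l_0^2}=\frac1{l^2}-\frac{144\beta_1}{l^6}\,,\qquad \sigma=1+\frac{432\beta_1}{l^4}\,,\qquad \lambda=\frac{48\beta_3}{\sigma}\,,\qquad\kappa=\frac{24\beta_2}{\sigma}\,,\\
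&F=2\,\re\Big(\lambda\Psi^3-\frac{12\kappa}{l^2}\Psi^2\Big),\qquad K=2\,\re(\kappa\Psi^2)\,.
\end{split}\label{dict}
\ee
Parity-odd cubic terms make $\lambda$ and $\kappa$ complex, and we allow this from now on. It is convenient to define
\be
a=-\frac{\lambda}{28}-\frac\kappa2\,,\qquad b=-\frac\lambda{28}+\frac\kappa2\,.
\ee

The quadratic part of $F$ drops out of (\ref{first}), and the cubic part gives $w=-\frac1{14}\re(\lambda\Psi^2)$. Using the complex form of $\Delta_0$ in (\ref{ein}), we then have
\be
\delta\Delta''=2\,\re\Big\{\lambda\Psi^2\Big[\frac{21\zeta^2-132in\zeta}{7l^2}+\frac{45}7-\frac{115\mu}{7\zeta}+\frac{20in\mu}{\zeta^2}\Big]\Big\}.
\ee
The first-order solution is therefore
\be
\begin{split}
\Omega&=1+2\,\re(a\Psi^2)\,,\\
\Delta&=\Delta_0+\frac1{42}\re\Big\{\lambda\Psi^2\Big[\frac{6\zeta^3(7\zeta-22in)}{l^2}+27\zeta^2-46\mu\zeta+40in\mu\Big]\Big\}.
\end{split}
\ee
These two lines cover all eight couplings of \cite{CLL2}, together with the parity-odd ones.

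\section{Black Hole Thermodynamics}

As in \cite{CLL1,CLL2}, we take $G=TI$, where $I$ is the Euclidean action of the region outside the horizon, with no contribution localized on the Misner strings. It is helpful to evaluate this action off shell. Consider all metrics (\ref{ansatz}) with
\be
\Omega=1+\mathcal O(r^{-6})\,,\qquad \Delta=\frac{r^4}{l^2}+\Big(1+\frac{6n^2}{l^2}\Big)r^2+\mathcal O(r)\,,
\ee
that have a horizon of temperature $T$ at an arbitrary position $r=x$:
\be
\Delta(x)=0\,,\qquad \Delta'(x)=4\pi T(x^2+n^2)\,.\label{hor}
\ee
For these metrics $\cR_{abcd}=\mathcal O(r^{-3})$, so the integral of $\cL_{\rm HD}$ converges. Only the usual Gibbons-Hawking-York term and counterterms of Einstein gravity \cite{EJM} are needed.

The bulk contribution to $TI$ is $-\frac14\int\rho\,\Omega^4\cL\,dr$. In (\ref{redL}), the Einstein part with $\Omega=1$ is the derivative of $2r-\Delta'+2(r^3+3n^2r)/l^2$. At the upper limit, its divergences are removed by the surface terms. If $\Delta$ contains the term $-2m'r$, the bulk and surface terms also leave finite pieces $-m'/2$ and $+m'/2$, which cancel. We thus obtain the functional
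\be
\begin{split}
\mathcal G=\Gamma(x)-\frac14\int_x^\infty\Big[&(\Omega^2-1)(2-\Delta'')+6\Delta\Omega'^2\\
&+\frac{6\rho}{l^2}(\Omega^4-1)+\epsilon\rho\,\Omega^4\cL_{\rm HD}\Big]dr\,,
\end{split}\label{offshell}
\ee
where
\be
\Gamma(x)=\frac x2+\frac{x^3+3n^2x}{2l^2}-\pi T(x^2+n^2)\,.
\ee
One finds $\Gamma(r_0)=G_0$, $\Gamma'(r_0)=0$ and $\Gamma''(r_0)=-\Xi/(2r_0)$.

A solution makes $\mathcal G$ stationary with respect to $\Omega$, $\Delta$ and $x$ at fixed $T$ and $n$. Indeed, a change of $x$ can be undone by a radial diffeomorphism, after which the variation of the metric is smooth at the tip of the Euclidean cigar. The first variation of the action is then a flux of a smooth invariant vector field. This vector has no flux through the tip, and by symmetry it has no angular components that could produce a flux through the strings. The boundary term at infinity is $\mathcal O(r^{-3})$. Hence $G$ is the stationary value of $\mathcal G$, and at fixed $T$, $n$ and $l$,
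\be
\frac{\partial G}{\partial\epsilon}=-\frac14\int_0^{\chi_h}V^{-4}\,\frac{\partial(\epsilon\cL_{\rm HD})}{\partial\epsilon}\,d\chi\,.\label{dG}
\ee
On the right, the derivative acts only on the couplings. The result is evaluated on the corrected solution, whose horizon is at $\chi_h$.

We can now prove (\ref{main}). The horizon position $r_h$ and the parameter $m$ are fixed by inserting (\ref{series}) into (\ref{hor}). At $\epsilon=0$, the Jacobian of these two conditions with respect to $(x,m)$ is $-2\rho_0\Xi/r_0\neq0$. They therefore have a unique series solution. By Section 3.2 and induction, the $\epsilon^k$ coefficients of $r_h$ and $m$ are polynomials of degree at most $k$ in $\arctan(n/r_0)$, with rational coefficients.

By (II) and (\ref{reduced}), all components of $\nabla^j\cR_{abcd}$ lie in $V^2\cP$ on the solution. Since $\cL_{\rm HD}$ is at least quadratic in them, the integrand of (\ref{dG}) lies in $\cP$, and it is even in $V$. At order $\epsilon^{k-1}$, it is thus a finite sum of terms $\chi^je^{ipn\chi}$ with $p$ even and $j\le k-1$. Its primitive is a sum of the same kind with $j\le k$. Inserting the series for $r_h$ and $m$, and integrating in $\epsilon$, gives (\ref{main}).

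The derivatives in (\ref{SQM}) do not raise the degree in the arctangent. We conclude that {\it at order $\epsilon^k$, each of $G$, $S$, $Q_n$ and $M$ is a polynomial of degree at most $k$ in $\arctan(n/r_0)$, with coefficients rational in $r_0$, $n$ and $l$.} They obey $dM=TdS+\Phi_ndQ_n$ by construction.

For Lagrangians without derivatives of the curvature, it is easy to confirm that $S$ is the Wald entropy \cite{Wald,IW}. By stationarity, we may compute $\partial G/\partial T$ from any variation that changes the temperature by $\delta T$. Choose one supported near the horizon, with $\delta\Delta(r_h)=0$ and $\delta\Delta'(r_h)=4\pi\rho\,\delta T$. Only a boundary term survives, and it gives
\be
S=-\pi\rho\,\frac{\partial(\rho\,\Omega^4\cL)}{\partial\Delta''}\Big|_{r=r_h}.
\ee
The function $\Delta''$ enters the curvature only through the sectional curvature of the plane normal to the horizon, which is $-\Delta''/(2\rho\,\Omega^2)+\cdots$. This is therefore Wald's formula.

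\section{Euclidean action at second order}

\subsection{The second-order RS formula}

We now compute $G$ to second order in the couplings for any theory of the form (\ref{FK}). For each $x$, let $\Delta_x$ be the function that differs from $\Delta_0$ by a linear function of $r$ and satisfies (\ref{hor}). The metric with $\Omega=1$ and $\Delta=\Delta_x$ has $\cR=0$, and it is the Einstein solution when $x=r_0$. Differentiating (\ref{hor}) gives
\be
\eta\equiv\frac{\partial\Delta_x}{\partial x}\Big|_{x=r_0}=-4\pi T\rho_0-\frac{6\rho_0}{l^2}(r-r_0)\,.
\ee

We parameterize the off-shell metrics by
\be
x=r_0+\xi\,,\qquad\Omega=1+u\,,\qquad\Delta=\Delta_x+z\,,\qquad z(x)=z'(x)=0\,,
\ee
and count $\xi,u,z,F,K$ as first order. Then $\cR_{ab}$ is of first order. The $\mathcal O(\cR_{ab}^2)$ terms in (\ref{FK}) carry a coupling as well, so they are of third order and can be dropped. Since $\Delta_x''=2+12\rho/l^2$, the Einstein part of (\ref{offshell}) has no term linear in $u$ or $z$, for any $x$. To second order, we find
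\be
\begin{split}
\mathcal G=G_0+G_1-\frac{\Xi\,\xi^2}{4r_0}+Y\xi-\frac14\int_{r_0}^\infty\Big[&6\Delta_0u'(u+K)'+\frac{24\rho}{l^2}u(u+K)-2\rho\,uU\\
&-(2u+K)z''-\tfrac16\re(F_\Psi Dz)\Big]dr\,,
\end{split}\label{quad}
\ee
where $F$, $K$ and $U$ are evaluated on $\Psi=\mu/\zeta^3$, and
\be
G_1=-\frac14\int_{r_0}^\infty\rho F\,dr\,,\qquad Y=\frac14\rho_0F(\Psi_0,\bar\Psi_0)+\frac1{24}\re\int_{r_0}^\infty F_\Psi\,D\eta\,dr\,.\label{G1Y}
\ee
The term $G_1$ is the usual RS correction.

The function $z$ appears in (\ref{quad}) as a Lagrange multiplier. Integration by parts produces no boundary terms, and the resulting constraint sets $u=w-K/2$, as in (\ref{first}). The variation of $\xi$ gives the horizon shift
\be
r_h-r_0=\frac{2r_0Y}{\Xi}\,.\label{shift}
\ee
Substituting back, we obtain $G=G_0+G_1+G_2$, up to terms cubic in the couplings, with
\be
G_2=\frac{r_0Y^2}{\Xi}-\frac12\int_{r_0}^\infty\Big[3\Delta_0u'(u+K)'+\frac{12\rho}{l^2}u(u+K)-\rho\,uU\Big]dr\,.\label{G2}
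\ee
Apart from the Einstein solution, this formula needs only the function $u$, which is given by quadrature. The correction to $\Delta$ is not required.

\subsection{General cubic gravity}

For the cubic theory (\ref{dict}), we have $u=2\re(a\Psi^2)$, $u+K=2\re(b\Psi^2)$ and $U=2\re(\lambda\Psi^3)$. To find $Y$, we use (\ref{T}) to write
\be
D\eta=-\frac{36\rho_0}{l^2\zeta}-\frac{24\rho_0\zeta_0}{\zeta^2}\Big(\Psi_0-\frac2{l^2}\Big).
\ee
A term $2\re(\lambda_p\Psi^p)$ in $F$ then contributes
\be
Y_p=\frac{(p-2)\rho_0}{2(3p-2)}\,\re\Big[\lambda_p\Psi_0^{p-1}\Big(\Psi_0+\frac{p}{(p-1)l^2}\Big)\Big],\label{Yp}
\ee
which vanishes for $p=2$.

The remaining integrals are evaluated in Appendix A. With $\mu=\zeta_0^3\Psi_0$ and $m=\re\,\mu$, they are
\be
\begin{split}
A_p&\equiv\int_{r_0}^\infty\rho\Psi^pdr=\frac{(3p-2)r_0-(3p-4)in}{3(p-1)(3p-2)}\,\zeta_0^2\Psi_0^p\,,\\
\widetilde A&\equiv\int_{r_0}^\infty\Delta_0\big[(\Psi^2)'\big]^2dr=\frac{72}{11}\Big(A_5+\frac{A_4}{l^2}\Big),\\
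B_1&\equiv\int_{r_0}^\infty\rho|\Psi|^4dr=|\mu|^4\Big[\frac{r_0}{9\rho_0^5}+\frac{10n^2r_0}{99\rho_0^6}+\frac{40n^4}{33}J\Big],\\
B_2&\equiv\int_{r_0}^\infty\rho\Psi^3\bar\Psi^2dr=\mu|\mu|^4\Big[\frac1{\rho_0^6}\Big(\frac1{12}-\frac{2in}{7\zeta_0}\Big)+\frac{5in}7J\Big],\\
B_3&\equiv\int_{r_0}^\infty\Delta_0\big|(\Psi^2)'\big|^2dr=\frac{36B_1}{l^2}+|\mu|^4\Big[\frac{36}{11}\Big(1+\frac{4n^2}{l^2}\Big)\Big(\frac{r_0}{\rho_0^6}-10n^2J\Big)-\frac{6m}{\rho_0^6}\Big].
\end{split}\label{integrals}
\ee
The only transcendental quantity here is
\be
J=\int_{r_0}^\infty\frac{dr}{\rho^7}=\frac{231}{1024\,n^{13}}\Big[\arctan\frac n{r_0}-\frac{nr_0}{\rho_0}\sum_{j=0}^5\frac{(2j)!!}{(2j+1)!!}\Big(\frac{n^2}{\rho_0}\Big)^j\Big],\label{J}
\ee
which tends to $1/(13r_0^{13})$ as $n\to0$.

Restoring $\sigma$, the free energy of general cubic gravity is $G=\sigma(G_0+G_1+G_2)+\mathcal O(\alpha_i^3)$, with
\be
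G_1=-\frac12\re\Big(\lambda A_3-\frac{12\kappa}{l^2}A_2\Big)
\ee
and
\be
\begin{split}
G_2={}&\frac{r_0\rho_0^2}{784\,\Xi}\Big(\re\Big[\lambda\Psi_0^2\Big(2\Psi_0+\frac3{l^2}\Big)\Big]\Big)^2-\re\Big\{a\Big[\Big(\frac{216}{11}b-\lambda\Big)A_5+\frac{348\,b}{11l^2}A_4\Big]\Big\}\\
&-\re\Big\{\bar a\Big[3b\Big(B_3+\frac{4B_1}{l^2}\Big)-\lambda B_2\Big]\Big\}.
\end{split}\label{G2cubic}
\ee
The entropy, NUT charge and mass follow from (\ref{SQM}).

To compare with \cite{CLL2}, we take real couplings and expand $\sigma(G_0+G_1)$ about $l=l_0$ at fixed $T$. The first-order correction is
\be
\begin{split}
\Delta G={}&-\frac{36\beta_1\big[3l^2(n^2-r_0^2)+(r_0^2-3n^2)^2\big]}{l^6r_0}+\frac{12\beta_2\big[l^4+2l^2(r_0^2+2n^2)+r_0^4+3n^4\big]}{l^6r_0}\\
&-\frac{4\beta_3}7\re\big[(7r_0-5in)\zeta_0^2\Psi_0^3\big].
\end{split}
\ee
This agrees with the free energy of \cite{CLL2}, except for the final $\alpha_8$ term printed there, which is odd in $n$ and appears to be a misprint. For that term we obtain $-9\alpha_8[l^4+2l^2(r_0^2+2n^2)+r_0^4+3n^4]/(2l^6r_0)$, which reproduces the corresponding term of the NUT charge in \cite{CLL2}.

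A new feature appears at second order. For real couplings, the coefficient of $J$ in (\ref{G2cubic}) is
\be
-a\,n^2|\mu|^4\Big[\frac{1600\,b\,n^2}{11l^2}+\Big(\frac57\lambda-\frac{1080}{11}b\Big)\Big(1+\frac{4n^2}{l^2}\Big)\Big].
\ee
For finite $l$, the square bracket vanishes for all $n$ only if $b=\lambda=0$, in which case $a=0$ too. Hence {\it in parity-even cubic gravity, $G_2$ is a rational function of $r_0$ and $n$ if and only if $a=0$}, that is,
\be
56\alpha_5+14\alpha_6+36\alpha_7-3\alpha_8=0\,.
\ee
ECG satisfies this relation, in agreement with its algebraic thermodynamics \cite{BCHM}. A cubic theory that violates it has a free energy that is not an algebraic function of $T$ and $n$.

As an illustration, take $\cL=R+6/l^2+\beta C^3$, so that $\lambda=48\beta$ and $a=b=-12\beta/7$. For $n=0$, with $y=r_0^2/l^2$, we find
\be
G=\frac{r_0(1-y)}4-\frac{\beta(1+y)^3}{2r_0^3}+\frac{\beta^2(1+y)^4}{r_0^7}\Big(\frac{9y^2}{1-3y}-\frac6{11}\Big)+\mathcal O(\beta^3)\,.\label{static}
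\ee
For $l\to\infty$ and arbitrary $n$, we recover the correction $G_1=\beta(5n^2-7r_0^2)/(14r_0^3\rho_0)$ of \cite{CLL1}, and the next order is
\be
\begin{split}
\frac{G_2}{\beta^2}={}&\frac{9(r_0^2-3n^2)^2}{49r_0^3\rho_0^4}-\frac{393(13r_0^4-72n^2r_0^2+11n^4)}{14014\,r_0^5\rho_0^3}\\
&-\frac{3(131r_0^2+781n^2)}{1078\,r_0^5\rho_0^2}+\frac{11700\,n^2\rho_0^4}{539\,r_0^4}\,J\,.
\end{split}
\ee

\subsection{The free energy through ten derivatives}

The term quadratic in the cubic coupling is of the same order in the derivative expansion as the ten-derivative operators. Modulo field redefinitions and the two topological densities, pure gravity in four dimensions has two real operators with six derivatives, three with eight and seven with ten \cite{RSW}. With $\Psi^2$ and $\Psi^3$ standing for the covariant scalars $C_+^2/24$ and $C_+^3/48$, they can be chosen as
\be
\begin{split}
\cL=R+\frac6{l^2}&+2\,\re\Big[\lambda\Psi^3+c_1\Psi^4+c_2\Psi^5+c_3\Psi^3\bar\Psi^2+c_4(\nabla\Psi^2)^2\Big]\\
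&+c_5|\Psi|^4+c_6|\nabla\Psi^2|^2\,,
\end{split}
\ee
where $c_5$ and $c_6$ are real. To this order the $c_i$ enter linearly, so their contributions follow from (\ref{dG}) on the Einstein solution. No new integrals are needed, and the complete result is
\be
G=G_0-\frac12\re\Big[\lambda A_3+c_1A_4+c_2A_5+c_3B_2+c_4\widetilde A\Big]-\frac14(c_5B_1+c_6B_3)+G_2\big|_{\kappa=0}\,,
\ee
up to terms of twelve-derivative order. The $c_5$ term shows that the arctangent in (\ref{main}) can already occur at first order.

\section{Conclusion}

We constructed the Taub-NUT-AdS black hole of a general four-dimensional higher-derivative gravity to all orders in the couplings. In the conformal frame, each order is obtained from two linear equations with constant coefficients and polynomial sources. As a result, the only transcendental function in the metric and the thermodynamic quantities is an arctangent, which arises from resonant terms in these equations.

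We also extended the RS formula for these black holes to second order, for all Lagrangians polynomial in the Riemann tensor. This gave the second-order thermodynamics of general cubic gravity and the complete free energy through ten derivatives. The rational form of the first-order result of \cite{CLL2} turns out to be special. In parity-even cubic gravity it survives at second order only on one hyperplane of couplings, which contains ECG.

Our definitions of the mass and NUT charge are those of \cite{LLM,LiuLiu}, but the solution and the action apply equally to other schemes based on the same Euclidean action. Our arguments rely on cohomogeneity one, and whether a similar structure persists with rotation remains open.

\section*{Appendix}
\appendix

\section{Radial integrals}

The formula for $A_p$ follows by integrating $\mu^p(\zeta-2in)\zeta^{1-3p}$. For $\widetilde A$, the complex form of $\Delta_0$ in (\ref{ein}) gives
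\be
\big(\Delta_0(\zeta^{-1})'\big)'=-2\rho\Big(\Psi+\frac1{l^2}\Big)\zeta^{-1}.
\ee
We multiply by $\mu^4\zeta^{-11}$ and integrate by parts, using $\Delta_0(r_0)=0$. This yields $11\mu^4\int\Delta_0\zeta^{-14}dr=2(A_5+A_4/l^2)$, while $\widetilde A=36\mu^4\int\Delta_0\zeta^{-14}dr$.

For the mixed integrals, let $I_k=\int_{r_0}^\infty\rho^{-k}dr$. Then
\be
I_1=\frac1n\arctan\frac n{r_0}\,,\qquad (2k-1)I_k=2kn^2I_{k+1}+\frac{r_0}{\rho_0^k}\,,\qquad\int_{r_0}^\infty\frac{r\,dr}{\rho^{k}}=\frac{\rho_0^{1-k}}{2(k-1)}\,.
\ee
The recursion gives (\ref{J}) for $J=I_7$, and it gives $B_1=|\mu|^4I_5$ in the stated form. The integrands of $B_2$ and $B_3$ are $\mu|\mu|^4\bar\zeta^3\rho^{-8}$ and $36|\mu|^4\Delta_0\rho^{-7}$. They reduce to the same integrals by means of
\be
\begin{split}
\bar\zeta^3&=r(\rho-4n^2)-in(3\rho-4n^2)\,,\\
\Delta_0&=\frac{\rho^2}{l^2}+\Big(1+\frac{4n^2}{l^2}\Big)(\rho-2n^2)-2mr\,.
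\end{split}
\ee

\section{Two checks}

The first check tests the horizon term in (\ref{G2}) for arbitrary $n$ and $l$. ECG has $(\alpha_3,\alpha_4,\alpha_7,\alpha_8)=(8,-12,1,12)\gamma$, so that $(\beta_1,\beta_2,\beta_3)=(-\frac1{18},-1,7)\gamma$ and $a=0$. We evaluate its exact field equation, Eq.~(12) of \cite{BCHM}, at a zero of the metric function and continue $n^2\to-n^2$. With $\rho_h=r_h^2+n^2$, this gives
\be
1-4\pi Tr_h+\frac{3\rho_h}{l_0^2}+\frac{6\gamma(4\pi T)^2\,(r_h^2-n^2-8\pi Tn^2r_h)}{\rho_h^2}=0\,.
\ee
Using $l_0^{-2}=l^{-2}+8\gamma l^{-6}$ and expanding to first order in $\gamma$, we find (\ref{shift}) with
\be
Y=\frac{12\gamma\rho_0}{l^6}+\frac{3\gamma(4\pi T)^2}{\rho_0^2}\Big(r_0^2-3n^2-\frac{6n^2\rho_0}{l^2}\Big).
\ee
By (\ref{T}), this equals $12\gamma\rho_0\re[\Psi_0^2(2\Psi_0+3/l^2)]$, which is (\ref{Yp}) for $p=3$ and $\lambda=336\gamma$.

The second check tests a case with $a\ne0$ against the explicit second-order solution. For $\cL=R+\beta C^3$ and $n=0$, the exact equations from (\ref{redL}) are
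\be
(\Omega^{-1})''=\frac{12\beta}{r^3\Omega^3}\big(r^3\Omega^2\Psi^2\big)''\,,\qquad \Delta''=2-\frac{6(\Delta\Omega')'}{\Omega}-96\beta r^2\Omega^2\Psi^3\,.
\ee
Setting $2m=1$ and $\beta=7\varepsilon/12$, their solution through second order is
\be
\begin{split}
\Omega&=1-\frac{\varepsilon}{2r^6}+\varepsilon^2\Big(\frac{882}{11r^{11}}-\frac{1220}{13r^{12}}\Big),\\
\Delta&=r^2-r+\varepsilon\Big(\frac9{2r^4}-\frac{23}{6r^5}\Big)+\varepsilon^2\Big(-\frac{588}{r^9}+\frac{174663}{143r^{10}}-\frac{49013}{78r^{11}}\Big).
\end{split}
\ee
The horizon is at $r_h=1-\frac23\varepsilon-\frac{4045}{858}\varepsilon^2$, and the temperature is
\be
4\pi T=\frac{\Delta'(r_h)}{r_h^2}=1+\frac76\varepsilon+\frac{1519}{198}\varepsilon^2=1+2\beta+\frac{248}{11}\beta^2\,.\label{Tcheck}
\ee
On the other hand, (\ref{static}) with $y=0$ gives
\be
M=\frac{\partial(r_0G)}{\partial r_0}=\frac{r_0}2+\frac{\beta}{r_0^3}+\frac{36\beta^2}{11r_0^7}\,,\qquad r_0=\frac1{4\pi T}\,.
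\ee
Setting $M=\frac12$ and solving for $T$ reproduces (\ref{Tcheck}).

\begin{thebibliography}{99}

\bibitem{Taub} A.H.~Taub, ``Empty space-times admitting a three parameter group of motions,'' Annals Math.\ {\bf 53} (1951) 472.

\bibitem{NUT} E.~Newman, L.~Tamburino and T.~Unti, ``Empty space generalization of the Schwarzschild metric,'' J.\ Math.\ Phys.\ {\bf 4} (1963) 915.

\bibitem{HHP} S.W.~Hawking, C.J.~Hunter and D.N.~Page, ``Nut charge, anti-de Sitter space and entropy,'' hep-th/9809035.

\bibitem{Misner} C.W.~Misner, ``The flatter regions of Newman, Unti and Tamburino's generalized Schwarzschild space,'' J.\ Math.\ Phys.\ {\bf 4} (1963) 924.

\bibitem{HKM} R.A.~Hennigar, D.~Kubiz\v n\'ak and R.B.~Mann, ``Thermodynamics of Lorentzian Taub-NUT spacetimes,'' arXiv:1903.08668.

\bibitem{LLM} H.-S.~Liu, H.~L\"u and L.~Ma, ``Thermodynamics of Taub-NUT and Plebanski solutions,'' arXiv:2208.05494.

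\bibitem{LiuLiu} J.-F.~Liu and H.-S.~Liu, ``Thermodynamics of Taub-NUT-AdS spacetimes,'' arXiv:2309.01609.

\bibitem{CLL1} Y.-Q.~Chen, H.-S.~Liu and H.~L\"u, ``Taub-NUT black hole in higher derivative gravity and its thermodynamics,'' arXiv:2409.07692.

\bibitem{CLL2} Y.-Q.~Chen, H.-S.~Liu and H.~L\"u, ``Cubic curvature corrections to Taub-NUT-AdS black holes and their thermodynamics,'' arXiv:2611.12482.

\bibitem{RS} H.S.~Reall and J.E.~Santos, ``Higher derivative corrections to Kerr black hole thermodynamics,'' arXiv:1901.11535.

\bibitem{Xiao} Y.~Xiao and Y.-Y.~Liu, ``First order corrections to black hole thermodynamics: a simple approach enhanced,'' arXiv:2312.07127.

\bibitem{Hu} P.-J.~Hu, L.~Ma, H.~L\"u and Y.~Pang, ``Improved Reall-Santos method for AdS black holes in general 4-derivative gravities,'' arXiv:2312.11610.

\bibitem{ECG} P.~Bueno and P.A.~Cano, ``Einsteinian cubic gravity,'' arXiv:1607.06463.

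\bibitem{BCHM} P.~Bueno, P.A.~Cano, R.A.~Hennigar and R.B.~Mann, ``NUTs and bolts beyond Lovelock,'' arXiv:1808.01671.

\bibitem{CKM} A.~Coll\'eaux, I.~Kol\'a\v r and T.~M\'alek, ``Quasi-topological gravity for 4-dimensional Taub-NUT, near-horizon extreme Kerr, and swirling symmetries,'' arXiv:2606.17784.

\bibitem{Diez} B.~Diez, ``Thermodynamics of Lorentzian Taub-NUT spacetimes in Einstein-Gauss-Bonnet AdS gravity,'' arXiv:2609.13036.

\bibitem{MPL} L.~Ma, Y.~Pang and H.~L\"u, ``Higher derivative contributions to black hole thermodynamics at NNLO,'' arXiv:2304.08527.

\bibitem{Laporte} C.~Laporte, ``Rotating black hole thermodynamics at NNLO in higher-curvature gravity,'' arXiv:2611.24874.

\bibitem{HLY} J.~Hu, D.~Li and N.~Yunes, ``Analytic metric for rotating black holes in higher-derivative gravity,'' arXiv:2610.02004.

\bibitem{LHY} D.~Li, J.~Hu and N.~Yunes, ``One method to find them all: analytic black holes beyond Einstein,'' arXiv:2610.37515.

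\bibitem{PPPS} V.~Pravda, A.~Pravdov\'a, J.~Podolsk\'y and R.~\v Svarc, ``Exact solutions to quadratic gravity,'' arXiv:1606.02646.

\bibitem{NW} K.~Naff and B.~Weber, ``Canonical metrics and ambiK\"ahler structures on 4-manifolds with $U(2)$ symmetry,'' arXiv:2111.11150.

\bibitem{Plebanski} J.F.~Pleba\'nski, ``A class of solutions of Einstein-Maxwell equations,'' Annals Phys.\ {\bf 90} (1975) 196.

\bibitem{PR} R.~Penrose and W.~Rindler, {\it Spinors and Space-Time}, Vol.~1, Cambridge University Press (1984).

\bibitem{EJM} R.~Emparan, C.V.~Johnson and R.C.~Myers, ``Surface terms as counterterms in the AdS/CFT correspondence,'' hep-th/9903238.

\bibitem{Wald} R.M.~Wald, ``Black hole entropy is the Noether charge,'' gr-qc/9307038.

\bibitem{IW} V.~Iyer and R.M.~Wald, ``Some properties of Noether charge and a proposal for dynamical black hole entropy,'' gr-qc/9403028.

\bibitem{RSW} M.~Ruhdorfer, J.~Serra and A.~Weiler, ``Effective field theory of gravity to all orders,'' arXiv:1908.08050.

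\end{thebibliography}

\end{document}
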